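\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{\bf Quasi-periodic eigenfunctions and rogue waves for finite-gap solutions of the modified KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider real finite-gap solutions of the focusing modified Korteweg--de Vries (mKdV) equation of any genus $g$. Chen and Pelinovsky found three pairs of eigenvalues for the periodic travelling waves ($g=2$). They conjectured that in every genus exactly $g+1$ pairs of eigenvalues off the imaginary axis have eigenfunctions with the periods of the solution. We settle this conjecture. If periods in both space and time are required, it is true for $g\le 2$ and false for every $g\ge 3$. The counterexamples are explicit, and the exceptional spectral curves form a set of codimension exactly one. For $N\le\lceil g/2\rceil$ flows of the hierarchy the codimension is exactly $N-1$, and one more flow removes all exceptions. If only spatial periods are required, the conjecture already fails for travelling waves, for which we locate and count all additional eigenvalues. We also prove, without a non-degeneracy assumption, that every finite-gap background with exactly one quadruplet of complex branch points carries a fully localized rogue wave.
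\end{abstract}

\section{Introduction}

We study real solutions of the focusing mKdV equation
\begin{equation}\label{mkdv}
u_t+6u^2u_x+u_{xxx}=0
\end{equation}
together with its Lax system \cite{AKNS}
\begin{equation}\label{lax}
\varphi_x=U\varphi,\qquad \varphi_t=V\varphi,\qquad \varphi=(p,q)^T.
\end{equation}
Here
$$
U=\lambda\sigma_3+uJ,\qquad
V=-(4\lambda^3+2\lambda u^2)\sigma_3-2\lambda u_x\sigma_1-(4\lambda^2u+2u^3+u_{xx})J,
$$
with
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
The profile of a travelling wave $u(x-ct)$ satisfies
\begin{equation}\label{profile}
(u')^2+P(u)=0,\qquad P(u)=u^4-cu^2-2eu+d.
\end{equation}

For the general periodic solution of (\ref{profile}), Chen and Pelinovsky \cite{CP} found three pairs of eigenvalues $\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$ with periodic squared eigenfunctions, extending their work \cite{CP0} on the case $e=0$. Darboux transformations at these eigenvalues gave algebraic solitons and a rogue wave, under five non-degeneracy conditions that were left as assumptions. Their method does not show whether the list of eigenvalues is complete. In \cite[Section 8]{CP} they conjectured that a solution of genus $g$ has exactly $g+1$ pairs of eigenvalues off the imaginary axis whose eigenfunctions are quasi-periodic with the periods of the solution.

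The closest later results concern elliptic backgrounds. Ling and Sun analyzed the Lax spectrum and the stability of travelling waves of genus one \cite{LS1} and genus two \cite{LS2}. Cui and Pelinovsky \cite{CuP} computed the Lax spectrum numerically and related a change in its shape to co-periodic instability. For the nonlinear Schr\"odinger equation, rogue waves of higher order on elliptic backgrounds were constructed in \cite{FLT}, and localization of rogue waves on double-periodic backgrounds was shown numerically in \cite{CPW}. To our knowledge, the conjecture has not been decided for $g\ge3$.

The aim of this paper is to decide it in every genus and to remove the non-degeneracy assumptions. We describe finite-gap solutions by polynomial Lax matrices, as in \cite{Bern,GH,Wr}. Fix $n\ge1$ and write $z=\lambda^2$. Let $R$ be a real monic polynomial of degree $2n+1$ whose roots $z_1,\dots,z_{2n+1}$ are simple and lie outside $(-\infty,0)$. The spectral curve $y^2=R(\lambda^2)$ has genus
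$$
g=2n\quad\text{if } R(0)\ne0,\qquad g=2n-1\quad\text{if } R(0)=0.
$$
Its branch points form the set $\B=\{\lambda\ne0:R(\lambda^2)=0\}$, which consists of $g+1$ pairs off the imaginary axis. The polynomials of genus $g$ form an open set $\mathcal R_g\subset\R^{g+1}$.

Let $\M(R)$ be the set of matrices
\begin{equation}\label{W}
W=\lambda A(z)\sigma_3+\lambda B(z)\sigma_1+C(z)J,\qquad -\det W=z(A^2+B^2)-C^2=R(z),
\end{equation}
where $A,B,C$ are real polynomials, $A$ is monic of degree $n$, $\deg B\le n-1$, and $\deg C\le n$. Denote by $u$ the coefficient of $z^n$ in $C$. Let $V_j$ be the polynomial part of $\lambda^{2(j-1-n)}W$, so that $V_1=U$ and $V_{n+1}=W$. It is classical \cite{AvM,GH} that the equations
\begin{equation}\label{flows}
\partial_{s_j}W=[V_j,W],\qquad j=1,\dots,n+1,
\end{equation}
define commuting flows on $\M(R)$, and that for $N\le n+1$ the linear system
\begin{equation}\label{laxN}
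\partial_{s_j}\varphi=V_j\varphi,\qquad j=1,\dots,N,
\end{equation}
is compatible. These flows span the mKdV hierarchy on $\M(R)$, and the last one is stationary. If $R=z^{2n+1}+r_1z^{2n}+\cdots$, then $V=2r_1V_1-4V_2$. Hence $u$ solves (\ref{mkdv}) in the variables
\begin{equation}\label{st}
s_1=x+2r_1t,\qquad s_2=-4t.
\end{equation}
We call it a \emph{finite-gap solution of genus $g$}.

\begin{definition}\label{def}
A function of $s\in\R^N$ has the periods of $u$ if it equals $f(W(s))$ for a continuous function $f$ on the closure of $\{W(s):s\in\R^N\}$. We denote by $\Sigma_N$ the set of $\lambda\notin i\R$ for which (\ref{laxN}) has a nonzero solution such that $p^2$, $pq$, and $q^2$ have the periods of $u$.
\end{definition}

The coefficients of $W$ are differential polynomials in $u$. So a function has the periods of $u$ exactly when it is almost periodic and its frequencies lie in the frequency module of $u$. Squares are used because some of the eigenfunctions in \cite{CP} are antiperiodic (see Remark \ref{anti}). The conjecture reads $\Sigma_2=\B$ if periods in $(x,t)$ are meant, and $\Sigma_1=\B$ if periods in $x$ are meant. The first two theorems decide it for every number of flows.

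\begin{theorem}\label{T1}
For every finite-gap solution, $\B=\Sigma_{n+1}\subset\Sigma_n\subset\dots\subset\Sigma_1$. If
\begin{equation}\label{example}
R(z)=(z-r^2)^{2n+1}+1,\qquad r\ge1,
\end{equation}
then $\pm r\in\Sigma_n\setminus\B$. In fact, every solution of (\ref{laxN}) with $N=n$ and $\lambda=\pm r$ itself has the periods of $u$. Consequently, $\Sigma_2=\B$ holds for all solutions of genus $g$ if and only if $g\le2$.
\end{theorem}

\begin{remark}
The polynomial (\ref{example}) has genus $2n-1$ for $r=1$ and genus $2n$ for $r>1$. For $n=2$ it gives doubly periodic solutions of (\ref{mkdv}) whose Lax system at $\lambda=r$ has a doubly periodic fundamental matrix with the same lattice.
\end{remark}

\begin{theorem}\label{T2}
Let $g\ge1$ and $1\le N\le\lceil g/2\rceil$. The set of $R\in\mathcal R_g$ for which some solution in $\M(R)$ has $\Sigma_N\ne\B$ has Hausdorff dimension exactly $g+2-N$. In particular, for every $g$ and almost every $R\in\mathcal R_g$, all solutions in $\M(R)$ satisfy $\Sigma_2=\B$.
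\end{theorem}

Next we determine $\Sigma_1$ for the periodic travelling waves. Assume that $P$ has simple roots. These waves are the case $n=1$, with
\begin{equation}\label{n1}
A=z+\frac{u^2}{2}-\frac c4,\quad B=\frac{u'}2,\quad C=uz+\frac e4,\quad
R=z^3-\frac c2z^2+\frac{c^2-4d}{16}z-\frac{e^2}{16}.
\end{equation}
The roots $z_j=\lambda_j^2$ are the squares of the eigenvalues in \cite{CP}. Let $K$ and $E$ be the complete elliptic integrals of modulus $\kappa$, and let $L$ be the minimal period of $u$. In terms of the $z_j$, the two families in \cite[Theorem 1]{CP} are as follows.
\begin{itemize}
\item[(a)] $P$ has four real roots. After replacing $u$ by $-u$ if necessary, $u$ oscillates between the two largest. Then $z_1>z_2>z_3\ge0$ and
$$
\nu^2=z_1-z_3,\qquad \kappa^2=\frac{z_2-z_3}{z_1-z_3},\qquad L=\frac{2K}{\nu}.
$$
We set $z_0:=z_1-\nu^2E/K$.
\item[(b)] $P$ has two real roots. Then $z_2=\bar z_1$, $\im z_1>0$, $z_3\ge0$, and
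$$
\nu^2=4|z_1-z_3|,\qquad 2\kappa^2=1+\frac{\re(z_1-z_3)}{|z_1-z_3|},\qquad L=\frac{4K}{\nu}.
$$
We set $z_0:=z_3+\frac14\nu^2(1-2E/K)$.
\end{itemize}
Let $\kappa_*\approx0.909$ be the unique root of $2E=K$, and define
\begin{equation}\label{Theta}
\A=\int_0^Lu\,dx,\qquad \Theta(z)=L\int_z^{z_3}\frac{z_0-\zeta}{2\sqrt{|R(\zeta)|}}\,d\zeta .
\end{equation}

\begin{theorem}\label{T3}
If a finite-gap solution is not periodic in $x$, then $\Sigma_1$ is infinite. For a periodic travelling wave, $\Sigma_1\setminus\B$ consists of one real pair $\pm\lambda$ for each integer $m$ in the following range:
$$
\begin{array}{lll}
\text{family (a):} & 1\le m<|\A-\pi|/\pi; &\\[2pt]
\text{family (b), } e\ne0,\ \kappa\ne\kappa_*: & 0\le m<-\sgn(e)\A/\pi; &\\[2pt]
\text{family (b), } e\ne0,\ \kappa=\kappa_*: & 1\le m<-\sgn(e)\A/\pi; &\\[2pt]
\text{family (b), } e=0: & m=0 \text{ if }\kappa>\kappa_*, \text{ and no $m$ otherwise.}&
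\end{array}
$$
The pair with index $m$ is the unique solution of $\Theta(\lambda^2)=m\pi$ with $0<\lambda^2<z_3$. The only exception is $m=0$, $\kappa>\kappa_*$, where it is the unique solution with $\lambda^2>z_3$.
\end{theorem}

\begin{remark}
In family (a), the list in \cite{CP} is therefore complete if and only if $0\le\A\le2\pi$. The number of missing pairs is unbounded, since $\A\to\infty$ as the wave approaches a soliton on a positive constant background.
\end{remark}

\begin{remark}
The Miura map turns the spectral problem for a travelling wave into a Lam\'e equation. The shape of its spectrum, including the transition at $\kappa_*$, is known \cite{BG,HHV}; see also \cite{CuP,LS1,LS2}. Theorem \ref{T3} adds the exact count of eigenvalues off the imaginary axis in terms of $\A$.
\end{remark}

Finally, we turn to rogue waves. The next theorem extends the rogue wave of \cite[Theorem 6]{CP} to every genus and needs no non-degeneracy condition.

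\begin{theorem}\label{T4}
Let $u$ be a finite-gap solution such that $R$ has exactly one pair $z_1,\bar z_1$ of nonreal roots. At $\lambda_1=\sqrt{z_1}$, let $\varphi$ be a nonzero solution of (\ref{lax}) with $W\varphi=0$, and let $\hat\varphi$ be any solution independent of $\varphi$. Let $\tilde u$ and $\hat u$ be the two-fold Darboux transforms of $u$ at $(\lambda_1,\bar\lambda_1)$ generated by $\varphi$ and $\hat\varphi$ respectively. Then $\tilde u$ is a finite-gap solution with the same $R$, and $\hat u\not\equiv\tilde u$ is a smooth real solution of (\ref{mkdv}) satisfying
\begin{equation}\label{decay}
|\hat u(x,t)-\tilde u(x,t)|\le\frac{\rm const}{1+|x|+|t|},\qquad (x,t)\in\R^2.
\end{equation}
\end{theorem}

For travelling waves with $e\ne0$, the assumptions of \cite[Theorems 5 and 6]{CP} concern the averages
$$
M_j=\frac1L\int_0^L\frac{\lambda_j^2(c-4\lambda_j^2-2u^2)}{(e+4\lambda_j^2u)^2}\,dx .
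$$
They are $M_1,M_2,M_3\ne0$ in family (a), and $\im M_1\ne0$ and $M_3\ne0$ in family (b). The algebraic soliton at a real $\lambda_j$ has speed $c-1/M_j$.

\begin{theorem}\label{T5}
For a periodic travelling wave with $e\neq0$,
\begin{equation}\label{Mj}
M_j=\frac{z_0-z_j}{4R'(z_j)},\qquad j=1,2,3.
\end{equation}
The first four non-degeneracy conditions always hold. The condition $M_3\ne0$ in family (b) fails exactly when $\kappa=\kappa_*$. In that case, the one-fold Darboux transform $\hat u$ generated by any real second solution at $\lambda_3$ is $L$-periodic in $x$, is not a function of $x-ct$, and satisfies
$$
\sup_{x\in\R}|\hat u(x,t)+u(x-ct+L/2)|=O(|t|^{-1})\quad\text{as } t\to\pm\infty.
$$
\end{theorem}

Thus at $\kappa_*$ the algebraic soliton is replaced by a rogue wave that is periodic in space and localized in time.

Section \ref{s2} expresses the Floquet multipliers as periods of a differential of the third kind. Theorems \ref{T1}, \ref{T2}, and \ref{T3} are proved in Sections \ref{s3}, \ref{s4}, and \ref{s5}. Section \ref{s6} contains the proofs of Theorems \ref{T4} and \ref{T5}, and Section \ref{s7} gives a summary.

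\section{Lax matrices and Floquet multipliers}\label{s2}

The constructions in this section adapt standard finite-gap theory \cite{GH,Mum}. We give proofs because we need them for real solutions and for every configuration of real and complex roots.

\subsection{Isospectral tori}

The first equation in (\ref{flows}) reads
\begin{equation}\label{xflow}
A_x=2uB,\qquad B_x=2C-2uA,\qquad C_x=2zB .
\end{equation}
Together with (\ref{W}), it determines the coefficients of $W$ recursively from $u$. The first step gives
$$
V_2=\lambda\Big(z+\frac{u^2+r_1}{2}\Big)\sigma_3+\frac{\lambda u_x}{2}\sigma_1+\Big(uz+\frac{u_{xx}}4+\frac{u^3+r_1u}{2}\Big)J,
$$
which is the relation $V=2r_1V_1-4V_2$. Since $R$ has simple roots,
\begin{equation}\label{coprime}
A,\ B,\ C\ \text{have no common zero.}
\end{equation}
Hence $W(\lambda)\ne0$ for $\lambda\ne0$, and $W$ vanishes at most to first order at $\lambda=0$.

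\begin{lemma}\label{Ltori}
The set $\M(R)$ is nonempty. Each of its components is an orbit $\R^n/\Gamma$ of the first $n$ flows, where $\Gamma$ is a lattice. The components and their lattices vary continuously with $R\in\mathcal R_g$.
\end{lemma}

\begin{proof}
With principal square roots, the polynomial $\prod_j(\lambda+\sqrt{z_j})$ is real. Writing it as $\lambda A(\lambda^2)+C(\lambda^2)$ and taking $B=0$ gives a point of $\M(R)$; compare \cite{Wr}. For $z<0$ we have $|z|(A^2+B^2)+C^2=-R(z)$. This bounds the coefficients of $A,B,C$, locally uniformly in $R$.

We next show that $(A,B,C)\mapsto R$ is a submersion. Its differential is
$$
\delta R=2(zA\,\delta A+zB\,\delta B-C\,\delta C).
$$
Let $R(0)\ne0$. Modulo $zA$, the last two terms fill the ideal generated by $zB$ and $C$. This ideal is the whole ring, by (\ref{coprime}) and $C(0)\ne0$. A suitable $\delta A$ then gives any $\delta R$ of degree at most $2n$. If $R(0)=0$, we restrict to $C=z\tilde C$ and argue in the same way, modulo $A$, with $\delta R/z=2(A\,\delta A+B\,\delta B-C\,\delta\tilde C)$. In both cases the sets $\M(R)$ are compact $n$-dimensional fibers of a proper submersion, and so they form a locally trivial family.

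Suppose that $Y=\sum_{j\le n}\alpha_jV_j$ commutes with $W$. Then $Y=f(\lambda)W$ for an even rational function $f$ that vanishes at infinity. The only possible pole of $f$ is a simple pole at $0$, which evenness excludes. Hence $f=0$ and all $\alpha_j$ vanish. The first $n$ vector fields are therefore independent everywhere. Their orbits are open, so each compact component is one orbit $\R^n/\Gamma$.
\end{proof}

\subsection{Floquet multipliers}

Fix a component of $\M(R)$, a number $\lambda\ne0$, and $y$ with $y^2=R(\lambda^2)$. The matrix $W-yI$ has rank one and maps solutions of (\ref{laxN}) to solutions. So there is a nonzero solution $\varphi$, unique up to a factor, with $W\varphi=y\varphi$ for all $s$. It satisfies
$$
\varphi(s+\gamma)=\rho(\gamma)\varphi(s),\qquad\gamma\in\Gamma,
$$
where the multiplier $\rho(\gamma)\ne0$ is holomorphic in $(\lambda,y)$. The Wronskian is constant, so replacing $y$ by $-y$ replaces $\rho$ by $1/\rho$.

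We call $k\in\C^n$ an \emph{exponent} if $\rho(\gamma)^2=e^{2k\cdot\gamma}$ for all $\gamma\in\Gamma$. Then
\begin{equation}\label{bloch}
\varphi(s)=e^{k\cdot s}\chi(s),\qquad \chi(s+\gamma)=\pm\chi(s).
\end{equation}
The exponent is unique modulo $\frac i2\Gamma^*$, where $\Gamma^*=\{\xi\in\R^n:\xi\cdot\Gamma\subset2\pi\Z\}$. The dependence on $s_{n+1}$ is through the factor $e^{ys_{n+1}}$, and we put $k_{n+1}=y$.

\begin{lemma}\label{Lcrit}
Let $N\le n$ and $\lambda\notin\B\cup i\R$. Then $\lambda\in\Sigma_N$ if and only if there is an exponent with $k_1=\dots=k_N=0$.
\end{lemma}

\begin{proof}
Sufficiency follows from (\ref{bloch}). Conversely, let $\psi\ne0$ be a solution such that $\psi\psi^T$ has the periods of $u$. The solutions $(W\pm yI)\psi$ have the same property, and one of them is nonzero because $y\neq0$. Changing the sign of $y$ if necessary, we find that $\varphi\varphi^T=e^{2k\cdot s}\chi\chi^T$ has the periods of $u$ on $\R^N$.

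The matrix $\chi\chi^T$ is continuous and nowhere zero on $\R^n/\Gamma$. Hence $e^{2k\cdot s}$ extends continuously from $\R^N$ to its closure in $\R^n/\Gamma$. The extension is a character of this closed subgroup, so it is the restriction of a character $e^{i\xi\cdot s}$ with $\xi\in\Gamma^*$. The exponent $k-\frac i2\xi$ has the required form.
\end{proof}

\subsection{Dubrovin equations}

Let $X$ be the curve $w^2=R(\mu)$ of genus $n$.

\begin{lemma}\label{Lper}
For each $\gamma\in\Gamma$ there is a cycle $\ell_\gamma$ on $X\setminus\{\infty\}$ such that
\begin{equation}\label{periods}
\gamma_j=\oint_{\ell_\gamma}\frac{\mu^{n-j}\,d\mu}{2w}\quad(1\le j\le n),\qquad
\rho(\gamma)^2=\exp\oint_{\ell_\gamma}\frac{y\,d\mu}{(z-\mu)\,w}.
\end{equation}
\end{lemma}

\begin{proof}
Put $F=A+iB$. In the coordinates $(p+iq,\,p-iq)$, the matrix $W$ becomes
$$
\begin{pmatrix}-iC&\lambda F\\ \lambda(A-iB)&iC\end{pmatrix}.
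$$
Let $F_j$ and $C_j$ be the corresponding polynomials for $V_j$. Then $F_j$ is monic of degree $j-1$, and
\begin{equation}\label{Fflow}
\partial_{s_j}F=2i(CF_j-C_jF),\qquad F_j/F=z^{j-1-n}+O(z^{-n-1}).
\end{equation}

Call $s\in\R^n$ regular if $F$ has $n$ simple zeros $\mu_1,\dots,\mu_n$, none of which is a root of $R$. We first show that regular points exist. Suppose that $F(\zeta)=0$ for a fixed $\zeta$ and all $s$. Then (\ref{Fflow}) and (\ref{xflow}) give $C(\zeta)=0$ and $\zeta B(\zeta)=0$. It follows that $A(\zeta)=B(\zeta)=0$; for $\zeta=0$ this uses the reality of $A$ and $B$. This contradicts (\ref{coprime}). By analyticity, $F$ is coprime to $R$, and hence to $C$, on an open dense set of $s$. On this set the polynomials $\partial_{s_j}F\equiv2iCF_j\pmod F$ are independent over $\C$. The holomorphic extension of $s\mapsto F$ is thus locally invertible, so the discriminant of $F$ does not vanish identically.

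At a regular point put $w_m=-iC(\mu_m)$, so that $(\mu_m,w_m)\in X$. Equation (\ref{Fflow}) gives the Dubrovin equations $\partial_{s_j}\mu_m=2w_mF_j(\mu_m)/F'(\mu_m)$. By partial fractions,
\begin{equation}\label{form}
\sum_{j=1}^n\frac{F_j(z)}{F(z)}\,ds_j=\sum_{m=1}^n\frac{d\mu_m}{2w_m(z-\mu_m)}.
\end{equation}
The segment from a regular point $s$ to $s+\gamma$ contains finitely many irregular points. Along it, the points $(\mu_m,w_m)$ move continuously and return to their initial positions up to a permutation. They trace a cycle $\ell_\gamma$. Integrating (\ref{form}) and expanding at $z=\infty$ gives the first formula in (\ref{periods}).

For large $|z|$, the function $F(z)$ has no zeros on the segment, and $W\varphi=y\varphi$ yields
$$
\partial_{s_j}\log(p+iq)=-iC_j+(y+iC)F_j/F .
$$
Subtract the same identity for $-y$ and integrate with the help of (\ref{form}). This gives the second formula for large $|z|$. The integrand in that formula has residues $\mp1$ at $(z,\pm y)$, so the exponential does not change when the cycle is moved across these points. The formula therefore extends to all $(\lambda,y)$ by analytic continuation.
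\end{proof}

Let $\ell_1,\dots,\ell_n$ correspond to a basis $\gamma^1,\dots,\gamma^n$ of $\Gamma$. By the first formula in (\ref{periods}), these cycles are independent in $H_1(X)$. The equations
\begin{equation}\label{k}
2k\cdot\gamma^l=\oint_{\ell_l}\frac{y\,d\mu}{(z-\mu)\,w},\qquad l=1,\dots,n,
\end{equation}
define local holomorphic branches of the exponent as a function of $(z,y)\in X$. Near a root of $R$, such a branch is $y$ times a holomorphic function of $z$. Near infinity,
\begin{equation}\label{kinf}
k_j=y\,\big(z^{j-1-n}+O(z^{-n-1})\big),
\end{equation}
so no $k_j$ is constant. Since $\re k\cdot\gamma=\log|\rho(\gamma)|$, the function $\re k$ is single-valued and harmonic on $X\setminus\{\infty\}$. It is odd in $y$ and invariant under $(z,y)\mapsto(\bar z,\bar y)$. It vanishes for $z<0$, where all $V_j$ are skew-Hermitian.

\subsection{Nodal sets}

For $\beta=0$, the set in the next lemma is the Lax spectrum in the variable $z$, and the description is that of \cite{BG}.

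\begin{lemma}\label{Lnodal}
Let $(\alpha,\beta)\in\R^2\setminus\{0\}$, $f=\alpha k_1+\beta k_2$, and $Z=\{z\in\C:\re f=0\}$. Then $Z$ is a locally finite graph with the following properties.
\begin{itemize}
\item[(i)] At a root of $R$, the number of branches of $Z$ equals the order of vanishing of $f$ in the variable $y$, which is odd. At any other point of $Z$ there are at least two branches.
\item[(ii)] In the open upper half-plane, $Z$ has one unbounded branch if $\beta\ne0$ and none if $\beta=0$.
\item[(iii)] $Z$ contains no closed curve, and no arc in the upper half-plane with both ends on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the local structure of the zero set of a harmonic function, together with the fact that $z$ is an even function of $y$ near a root.

At infinity, $f\sim\beta\lambda^3$ if $\beta\ne0$, and $f\sim\alpha\lambda$ if $\beta=0$. Thus $Z$ has three unbounded branches with $\arg z\to\pm\pi/3,\pi$ in the first case, and one with $\arg z\to\pi$ in the second. The branch with $\arg z\to\pi$ is the negative axis. This proves (ii).

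The function $|\re f|$ is subharmonic in $z\in\C$. If it vanished on a closed curve, it would vanish inside the curve and hence everywhere, which is impossible. An arc as in (iii) would form a closed curve with its mirror image.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

The inclusions $\Sigma_{N+1}\subset\Sigma_N$ follow by restriction. Let $\lambda\in\B$ and $W\varphi=0$. The matrices $W$ and $\varphi\varphi^TJ$ are nonzero and nilpotent, have the same kernel, and solve the same linear equations $\partial_{s_j}Y=[V_j,Y]$. So they are equal after a rescaling of $\varphi$, which gives
$$
p^2+q^2=2C(z),\qquad p^2-q^2=2\lambda B(z),\qquad pq=-\lambda A(z).
$$
Hence $\B\subset\Sigma_{n+1}$. Conversely, let $\lambda\in\Sigma_{n+1}$. Since $W$ does not depend on $s_{n+1}$, neither do the squares of the eigenfunction. Therefore $W\varphi=\partial_{s_{n+1}}\varphi=0$ and $\lambda\in\B$.

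The counterexample uses the classical fact that $(0,1)$ is a torsion point on the curve $w^2=\mu^{2n+1}+1$; see, e.g., \cite{Za}.

\begin{lemma}\label{Lex}
For the polynomial (\ref{example}) and $(\lambda,y)=(r,1)$, we have $\rho(\gamma)=1$ for every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The roots of $R$ are simple, and the only real one is $r^2-1\ge0$. So Section \ref{s2} applies. On $X$ we have $w^2-1=(\mu-r^2)^{2n+1}$, and therefore
$$
d\log\frac{w+1}{w-1}=-\frac{2\,dw}{w^2-1}=(2n+1)\frac{d\mu}{(r^2-\mu)\,w}.
$$
The periods of the left side lie in $2\pi i\Z$. By (\ref{periods}), $\rho(\gamma)^{2(2n+1)}=1$.

For real $\lambda\ge r$ and $y=\sqrt{R(\lambda^2)}>0$, the solution $\varphi$ can be taken real. Thus $\rho(\gamma)$ is real, nonzero, and continuous in $\lambda$. At a zero of $p$, the equation $W\varphi=y\varphi$ would give $y=-\lambda A(\lambda^2)$. This is impossible for large $\lambda$, because $A$ is monic with bounded coefficients. Hence $\rho(\gamma)>0$ for large $\lambda$, and by continuity also for $\lambda=r$. A positive root of unity equals $1$.
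\end{proof}

The multipliers for $y=-1$ are the reciprocals, so all solutions at $\lambda=r$ are $\Gamma$-periodic. The map $\varphi\mapsto J\varphi$ gives the same for $\lambda=-r$. Since $R(r^2)=1$, we obtain $\pm r\in\Sigma_n\setminus\B$.

If $g\le2$, then $n=1$ and $\Sigma_2=\B$. If $g\ge3$, then $n\ge2$, and the example satisfies $\pm r\in\Sigma_n\setminus\B\subset\Sigma_2\setminus\B$. \qed

\section{Proof of Theorem \ref{T2}}\label{s4}

We first restate Lemma \ref{Lcrit} in terms of periods. Given $k\in\C^n$ with $k_1=\dots=k_N=0$, put
$$
S(\mu)=\sum_{j=N+1}^nk_j\mu^{n-j},\qquad Q(\mu)=y-(z-\mu)S(\mu),\qquad \omega=\frac{Q(\mu)\,d\mu}{(z-\mu)\,w}.
$$
By (\ref{periods}), $\oint_{\ell_l}S\,d\mu/w=2k\cdot\gamma^l$. Hence $\lambda\notin i\R$ belongs to $\Sigma_N\setminus\B$ if and only if there is a polynomial $Q$ such that
\begin{equation}\label{res}
\deg Q\le n-N,\qquad Q(z)^2=R(z)\ne0,\qquad \oint_{\ell_l}\omega\in2\pi i\Z\quad(1\le l\le n).
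\end{equation}
The middle equation says that the residues of $\omega$ are $\pm1$. The next lemma shows that these $n+1$ conditions are always independent. Similar submersion properties of period maps are used for the Pell--Abel equation \cite{BoG} and for isoperiodic deformations \cite{GS}.

\begin{lemma}\label{Lsub}
Let $R$ be a complex monic polynomial of degree $2n+1$ with simple roots. Let $\deg Q\le n-N$ and $R(z)Q(z)\ne0$. Let $\ell_1,\dots,\ell_n$ be cycles that avoid the points $(z,\pm y)$ and are independent in $H_1(X)$. Then
$$
(R,Q)\mapsto\Big(\operatorname{res}_{(z,y)}\omega,\ \oint_{\ell_1}\omega,\ \dots,\ \oint_{\ell_n}\omega\Big)\in\C^{n+1}
$$
is a submersion, even if one prescribed root of $R$ is kept fixed.
\end{lemma}

\begin{proof}
The polynomial $Q$ vanishes at no more than $n-N$ of the $2n$ free roots. Choose $n+N$ free roots $z_m$ with $Q(z_m)\ne0$, and let $\Pi(\mu)=\prod(\mu-z_m)$ be the product over them. Varying $Q$ and these roots gives
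$$
\delta\omega=\Big(\delta Q+\frac12\sum_m\frac{Q(\mu)\,\delta z_m}{\mu-z_m}\Big)\frac{d\mu}{(z-\mu)\,w}.
$$
These forms fill a space of dimension $(n-N+1)+(n+N)=2n+1$. They are odd in $w$, have residues only at $(z,\pm y)$, and are $O(\mu^{-N-3/2})\,d\mu$ at infinity.

Suppose that $\delta\omega=df$ for a meromorphic function $f$, which we may take odd in $w$. Then $f$ has at most simple poles at the chosen branch points and no other poles. Hence $f=h(\mu)w/\Pi(\mu)$ for a polynomial $h$. At infinity $f=O(\mu^{-N-1/2})$, whereas $w/\Pi\sim\mu^{-N+1/2}$. Therefore $h=0$.

It follows that $\delta\omega$ is determined by its residue at $(z,y)$ and its $2n$ periods over a basis of $H_1(X;\mathbb Q)$ that extends $\ell_1,\dots,\ell_n$. By the dimension count, these $2n+1$ numbers can be prescribed arbitrarily.
\end{proof}

\emph{Upper bound.} Let $R$ be complex, with $R(0)=0$ if $g$ is odd. The triples $(R,z,Q)$ allowed in Lemma \ref{Lsub} form a complex manifold of dimension $(g+1)+1+(n-N+1)$. Cover it by countably many balls. On each ball there are countably many choices for the classes of independent cycles on the punctured curve and for the integers in (\ref{res}). By Lemma \ref{Lsub}, the solutions of (\ref{res}) lie in countably many complex manifolds of dimension $g+2-N$.

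By the rank theorem, applied inductively to the analytic sets where the rank drops, the projections of these manifolds to the space of $R$ lie in countably many complex manifolds $Y\subset\C^{g+1}$ of dimension at most $g+2-N$. Each real-analytic set $Y\cap\R^{g+1}$ is a countable union of manifolds. If $T$ is a tangent space to one of them, then $T\oplus iT$ is tangent to $Y$. Hence $\dim_\R T\le g+2-N$, which proves the upper bound.

\emph{Lower bound.} Let $R_0$ be the polynomial (\ref{example}), with $r=1$ for odd $g$ and $r=2$ for even $g$. By Lemma \ref{Ltori}, we can follow a torus, the basis $\gamma^l$, and the cycles $\ell_l$ continuously for $R\in\mathcal R_g$ near $R_0$. Take $z$ real and close to $r^2$, and let $y=\sqrt{R(z)}>0$. Then $\rho^2>0$. By Lemma \ref{Lex} and continuity, the integrals in (\ref{k}) lie in $2\pi im_l+\R$ for fixed integers $m_l$, and they equal $2\pi im_l$ at $(R_0,r^2)$. For real $S$, the integrals $\oint_{\ell_l}S\,d\mu/w$ are real by (\ref{periods}).

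Thus $\oint_{\ell_l}\omega=2\pi im_l$ is a system of $n$ real-analytic equations for the $g+2+n-N$ real unknowns $(R,z,S)$. It has the solution $(R_0,r^2,0)$. The variables $(R,z,S)$ are coordinates on a level set of the residue, so the equations have independent differentials by Lemma \ref{Lsub}. Their solutions form a real-analytic manifold of dimension $g+2-N$, and each solution gives $\sqrt z\in\Sigma_N\setminus\B$.

For fixed $R$, the number $z$ is a zero of a branch of the nonconstant function $k_1$, and $S$ is determined by $z$. So the projection of this manifold to $\mathcal R_g$ has discrete fibers. It is therefore an immersion on a nonempty open set, which proves the lower bound.

For $g\ge3$, the last assertion of the theorem is the case $N=2$. For $g\le2$ it follows from Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T3}}\label{s5}

Suppose that $u$ is not periodic in $x$. Then the group $G=\{\xi_1:\xi\in\Gamma^*\}$ is not cyclic, so it is dense in $\R$. Near a point of $\B$, a branch of $k_1$ is a nonconstant holomorphic function of $y$ that vanishes at $y=0$. It is an open map, so it takes values in $\frac i2G$ at infinitely many nearby points. By Lemma \ref{Lcrit}, $\Sigma_1$ is infinite.

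From now on $n=1$, $\Gamma=L\Z$, and $k=k_1$. A point $\lambda\notin i\R$ belongs to $\Sigma_1$ if and only if
\begin{equation}\label{quant}
Lk\in\pi i\Z .
\end{equation}
The roots of $R$ satisfy (\ref{quant}). We find the other solutions in three lemmas.

\begin{lemma}\label{Ldk}
We have
\begin{equation}\label{dk}
dk=\frac{z-z_0}{2y}\,dz .
\end{equation}
In family (a), $Lk$ changes by $\pm\pi i$ along $[z_2,z_1]$. In family (b), it changes by $\pm\pi i$ along any simple path from $z_3$ to $z_1$ in the closed upper half-plane.
\end{lemma}

\begin{proof}
For a monic cubic $R$, direct differentiation gives
$$
\frac{\partial}{\partial z}\,\frac{y}{(z-\mu)w}-\frac{\partial}{\partial\mu}\,\frac{w}{(\mu-z)y}=\frac{z-\mu}{2yw}.
$$
We apply this to (\ref{k}) and use $dx=d\mu/(2w)$. The result is (\ref{dk}) with $z_0$ replaced by the mean value of the Dubrovin variable $\mu(x)$.

Since $(\mu')^2=4R(\mu)$, in the two families we have respectively
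$$
\mu=z_3+\nu^2\kappa^2\sn^2\theta,\qquad \mu=z_3+\frac{\nu^2}{4}\,\frac{1-\cn\theta}{1+\cn\theta},\qquad\theta=\nu(x+x_0),
$$
for some $x_0\in\C$. These elliptic functions have no residues, so their means do not depend on $x_0$. The mean of $\dn^2\theta$ is $E/K$, and
$$
\kappa^2\sn^2\theta=1-\dn^2\theta,\qquad
\frac{1-\cn\theta}{1+\cn\theta}=1-2\dn^2\theta+\frac{d}{d\theta}\,\frac{2\sn\theta\dn\theta}{1+\cn\theta}.
$$
Hence the mean of $\mu$ is $z_0$.

Now uniformize $X$ by $z=\wp(v)+c/6$. The formulas for $\mu$ show that $L$ is the least positive period of $\wp$. The form $dk=(\wp(v)+c/6-z_0)\,dv$ has zero period along $L$. By Legendre's relation, it has period $\pm2\pi i/L$ along any cycle whose intersection number with the cycle $v\in[0,L]$ is $\pm1$. The cycle $v\in[0,L]$ lies over the half-line to the right of the largest real root of $R$. Each path in the statement lifts to one half of a cycle that has intersection number $\pm1$ with it.
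\end{proof}

\begin{remark}\label{anti}
In family (a), the multiplier $\rho$ therefore changes sign between $\lambda_2$ and $\lambda_1$. One of the two corresponding eigenfunctions is antiperiodic.
\end{remark}

The ratio $E/K$ is decreasing in $\kappa$ and satisfies $1-\kappa^2<E/K<1$. Thus
\begin{equation}\label{z0}
z_3<z_0<z_2\ \text{ in (a)},\qquad \sgn(z_0-z_3)=\sgn(\kappa-\kappa_*)\ \text{ in (b)}.
\end{equation}

\begin{lemma}\label{Lloc}
Apart from the roots of $R$, the solutions $z\in\C$ of (\ref{quant}) are the following. For each $m\ge1$ there is one point $z<z_3$ with $\Theta(z)=m\pi$. In family (b) with $\kappa\ne\kappa_*$ there is also one point $z\ne z_3$ with $\Theta(z)=0$. It lies in $(-\infty,z_0)$ if $\kappa<\kappa_*$, and in $(z_0,\infty)$ if $\kappa>\kappa_*$.
\end{lemma}

\begin{proof}
All solutions lie in $Z=\{\re k=0\}$. By (\ref{dk}), $Z$ contains the real points where $R\le0$. On $(-\infty,z_3]$, with $y=i\sqrt{|R|}$, we have
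\begin{equation}\label{kTheta}
Lk(z)-Lk(z_3)=-i\Theta(z).
\end{equation}
By Lemma \ref{Lnodal} with $\beta=0$, a maximal simple path of $Z$ in the open upper half-plane must join a nonreal root of $R$ to the real axis, and there cannot be two such paths. So this part of $Z$ is empty in family (a). In family (b) it is a single arc from $z_1$ to a real point, which we call its foot. By (\ref{dk}), a branch of $Z$ enters the upper half-plane from any real point of $Z$ where $R>0$, and also from $z_0$ if $z_0\in Z$. Any such point must be the foot.

\emph{Family (a).} Here $Z=(-\infty,z_3]\cup[z_2,z_1]$. By (\ref{z0}), $\im k$ is strictly monotone on each interval. Lemma \ref{Ldk} then excludes solutions inside $(z_2,z_1)$. As $z$ decreases from $z_3$, the function $\Theta$ increases from $0$ to $\infty$, which gives the claim.

\emph{Family (b), $\kappa\ge\kappa_*$.} The interval $(-\infty,z_3]$ is treated as in family (a). If $\kappa=\kappa_*$, the foot is $z_0=z_3$. Let $\kappa>\kappa_*$. On $(z_3,\infty)$, with $y>0$, we have $Lk(z)-Lk(z_3)=\Theta(z)$. This function decreases up to $z_0$ and then increases to $\infty$. Its unique zero in $(z_3,\infty)$ is the foot, and it solves (\ref{quant}). In both cases $L\im k$ is strictly monotone along the arc and changes by $\pm\pi$, by Lemma \ref{Ldk}. So there is no solution in the interior of the arc or of its mirror image.

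\emph{Family (b), $\kappa<\kappa_*$.} The foot is $z_0<z_3$. Near it, $k-k(z_0)\sim i\tau(z-z_0)^2$ with a real $\tau\ne0$, and the arc leaves the axis vertically. Hence $\im k$ is strictly monotone along the whole path that runs from $z_3$ to $z_0$ on the axis and then to $z_1$ on the arc. By Lemma \ref{Ldk}, this path has no solution in its interior, and $-\pi<\Theta(z_0)<0$. As $z$ decreases from $z_0$, the function $\Theta$ increases to $\infty$. It takes each value $m\pi$ with $m\ge0$ exactly once.
\end{proof}

\begin{lemma}\label{Larea}
We have $\Theta(0)=|\A-\pi|$ in family (a), and $\Theta(0)=-\sgn(e)\A$ in family (b).
\end{lemma}

\begin{proof}
Let $e\ne0$. At $\lambda=0$ we have $W=\frac e4J$, $U=uJ$, and $y=i|e|/4$. Hence $\rho=\exp(i\sgn(e)\A)$. Comparison with (\ref{kTheta}) gives
$$
\A+\sgn(e)\,\Theta(0)\in\pi\Z .
$$
The left side depends continuously on the wave. This remains true at $e=0$, where $z_3=0$ and $\Theta(0)=0$. Each family is connected, because it is parametrized by a convex set of ordered roots of $P$ with zero sum. So the left side is constant on each family. At $e=0$ it equals $\pi$ for the dnoidal wave and $0$ for the cnoidal wave. Finally, $\Theta(0)\ge0$ in family (a).
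\end{proof}

The points in Lemma \ref{Lloc} are real, so they give eigenvalues off the imaginary axis exactly when they are positive. By the monotonicity established in its proof, the point $z<z_3$ with index $m$ is positive if and only if $m\pi<\Theta(0)$. The point $z>z_3$ that occurs for $\kappa>\kappa_*$ is always positive. If also $e\ne0$, then $\Theta(0)>0$, so its index $m=0$ satisfies the same inequality. Lemma \ref{Larea} now gives the ranges in Theorem \ref{T3}. \qed

\section{Proof of Theorems \ref{T4} and \ref{T5}}\label{s6}

Let $n$ be arbitrary. Near a point of $\B$ we use $y$ as the local parameter. We choose $\varphi$ holomorphic in $y$ and take the branch (\ref{k}) of the exponent, which vanishes at $y=0$. Write $k_j'$ for $dk_j/dy$ at $y=0$. Recall that $k_2=y$ if $n=1$.

Since $\lambda$ is even in $y$, the derivative $\partial_y\varphi$ at $y=0$ solves (\ref{lax}). Differentiating $W\varphi=y\varphi$ gives $W\partial_y\varphi=\varphi$, so this solution is independent of $\varphi$. By (\ref{bloch}), every solution independent of $\varphi$ is a nonzero multiple of
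\begin{equation}\label{second}
\hat\varphi=(k_1's_1+k_2's_2+{\rm const})\,\varphi+\partial_y\chi .
\end{equation}
Both $\varphi$ and $\partial_y\chi$ are $\Gamma$-periodic up to the same signs. In particular, they are bounded, and $|\varphi|$ is bounded away from zero.

\begin{lemma}\label{Lind}
If $z_1$ is the only root of $R$ in the open upper half-plane, then the numbers $k_1'$ and $k_2'$ at $z_1$ are linearly independent over $\R$.
\end{lemma}

\begin{proof}
Suppose that $\alpha k_1'+\beta k_2'=0$ for a real pair $(\alpha,\beta)\ne0$. By Lemma \ref{Lnodal}(i), at least three branches of $Z$ leave $z_1$. Continue each of them in $Z$ for as long as it stays in the open upper half-plane. None can stop there, because there is no other root of $R$. By Lemma \ref{Lnodal}(iii), they cannot meet themselves or each other. By Lemma \ref{Lnodal}(ii), at most one goes to infinity. Hence two of them reach the real axis. Their union is an arc with both ends on $\R$, contrary to Lemma \ref{Lnodal}(iii).
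\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We recall the form of the two-fold Darboux transformation \cite{CP0,GHZ}. It acts on solutions of (\ref{lax}) by the unique monic quadratic matrix polynomial $T(\lambda)$ that annihilates $\varphi$, $\bar\varphi$, $J\varphi$, $J\bar\varphi$ at $\lambda_1$, $\bar\lambda_1$, $-\lambda_1$, $-\bar\lambda_1$ respectively. This polynomial has real coefficients and satisfies
$$
T(-\lambda)=JT(\lambda)J^{-1},\qquad \det T=(\lambda^2-z_1)(\lambda^2-\bar z_1).
$$
It is a product of two factors $(\lambda+\bar\eta)I-(\eta+\bar\eta)\mathsf P$, where $\eta\in\{\lambda_1,\bar\lambda_1\}$ and $\mathsf P$ is an orthogonal projection of rank one. Consequently, $T$ and the real increment $\tilde u-u$ are smooth functions of the line $\C\varphi\in\C\mathbb P^1$. The matrix $\hat T$ and the increment $\hat u-u$ are the same functions of the line $\C\hat\varphi$. In particular, $\hat u$ is real and smooth.

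At each zero of $\det T$, the kernel of $T$ is invariant under $W$. Hence $TWT^{-1}$ is a polynomial. It has the same symmetries, leading term, and determinant as $W$, so it belongs to $\M(R)$. It also satisfies the Lax equations with the potential $\tilde u$. Thus $\tilde u$ is a finite-gap solution with the same $R$.

The chordal distance between the two lines is
$$
\frac{|\det(\varphi,\hat\varphi)|}{|\varphi|\,|\hat\varphi|},
$$
and the numerator is constant. By Lemma \ref{Lind}, (\ref{st}), and (\ref{second}), the norm $|\hat\varphi|$ is bounded below by a positive multiple of $|x|+|t|$ outside a compact set. A smooth function on $\C\mathbb P^1$ is Lipschitz, so (\ref{decay}) follows. For the same reason, $\hat T-T\to0$ as $|x|\to\infty$.

Suppose that $\hat u\equiv\tilde u$, and let $\lambda\in i\R$. Then $Y=\hat TT^{-1}-I$ solves $Y_x=[\tilde U,Y]$, where $\tilde U=\lambda\sigma_3+\tilde uJ$ is skew-Hermitian. The norm of $Y$ is therefore constant in $x$. It tends to zero, so $\hat T=T$. Comparing kernels at $\lambda_1$ shows that $\hat\varphi$ is proportional to $\varphi$, which is a contradiction.
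\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
For $n=1$ we have $s_1=x-ct$ and $k_2'=1$. By (\ref{dk}), $k_1'=(z_j-z_0)/R'(z_j)$ at the root $z_j$. The linear factor in (\ref{second}) is thus $k_1'(x-ct)-4t$. By \cite[Sections 6 and 7]{CP}, a second solution equals $[M_j(x-ct)+t]\varphi$ plus a bounded term. Second solutions are proportional modulo $\varphi$, so $M_j=-k_1'/4$. This is (\ref{Mj}).

By (\ref{z0}), all $M_j$ are nonzero in family (a), and $M_3=0$ in family (b) exactly when $\kappa=\kappa_*$. Lemma \ref{Lind} gives $\im M_1\ne0$ in family (b).

Let $\kappa=\kappa_*$ in family (b), and take $\varphi$ real. By (\ref{second}), a real second solution at $\lambda_3$ is a multiple of
$$
\hat\varphi=(\hat p,\hat q)^T=t\,\varphi(x-ct)+\psi(x-ct),
$$
where $\varphi$ and $\psi$ are $L$-periodic up to the same sign and $\det(\varphi,\psi)$ is a nonzero constant. Hence the one-fold transform
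$$
\hat u=u+\frac{4\lambda_3\hat p\hat q}{\hat p^2+\hat q^2}
$$
is smooth and $L$-periodic in $x$. The distance between the lines $\R\hat\varphi$ and $\R\varphi$ is $O(|t|^{-1})$, uniformly in $x$. The transform generated by $\varphi$ is $-u(x-ct+L/2)$ by \cite[Theorem 4]{CP}, and the stated estimate follows. Finally, fix $x-ct$ and let $t$ range over $\R$. The line $\R\hat\varphi$ passes through every real line except $\R\varphi$, so $\hat u$ does not stay constant. Thus $\hat u$ is not a function of $x-ct$.
\end{proof}

\begin{remark}
The numbers $c-1/M_j$ are the Whitham characteristic velocities. For travelling waves, the inequality $\im M_1\ne0$ therefore corresponds to the known modulational instability of family (b) \cite{BJK}. The proof of Lemma \ref{Lind} uses no elliptic integrals, which is why it applies in every genus.
\end{remark}

\section{Conclusion}\label{s7}

The outcome for the conjecture of \cite{CP} is as follows.
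\begin{itemize}
\item For periods in $(x,t)$ and $g\le2$, the conjecture is true for every solution.
\item For periods in $(x,t)$ and $g\ge3$, it is true for almost every spectral curve. It is false on a set of codimension one, which contains the curves (\ref{example}).
\item For periods in $N$ flows of the hierarchy, it is true for every solution of genus $g$ when $N=\lceil g/2\rceil+1$, and for no smaller $N$.
\item For periods in $x$ alone, it is false in every genus $g\ge1$. Theorem \ref{T3} gives the complete list of eigenvalues for the travelling waves.
\end{itemize}
The algebraic solitons and the rogue wave of \cite{CP} exist without non-degeneracy assumptions, with one exception: at $\kappa=\kappa_*$ in family (b), the algebraic soliton becomes a spatially periodic rogue wave.

Two questions are not treated here. We have excluded polynomials $R$ with multiple roots. Also, the proof of Lemma \ref{Lind} does not apply when there are two or more complex quadruplets, since a nodal line can then end at another root. It remains to decide whether at least one of the quadruplets always produces a localized rogue wave.

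\end{document}
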